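\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{eg}[equation]{Example}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cC}{\mathcal C}
\newcommand{\ov}{\overline}
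\renewcommand{\arraystretch}{1.3}

\title{The classification of minuscule embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An embedding of a semisimple group $J$ in a simple algebraic group $G$ is minuscule if all weights of $J$ on $\Lie(G)/\Lie(J)$ are minuscule or zero. Gross and Garibaldi treated the split groups $J=\SL_2$, $\SL_3$ and $\Spin_8$ in characteristic different from $2$ and $3$. We classify minuscule embeddings up to rational conjugacy for every split $J$, every $G$ and every field. We then allow $J$ to be non-split. For $J$ simple and quasi-split, existence over any field is decided by two Tits indices. For arbitrary $J$ we give an existence criterion over local and global fields, and we prove a Hasse principle when $J$ is simple.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

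Let $G$ be a simple algebraic group over a field $k$, and let $J$ be a semisimple subgroup. Call a weight $\mu$ of $J$ minuscule if $|\langle\mu,\beta^\vee\rangle|\le 1$ for every root $\beta$ of $J$, so that $0$ is included. Following Gross and Garibaldi \cite{GG}, the embedding $J\to G$ is \emph{minuscule} if all composition factors of $\Lie(G)/\Lie(J)$ are minuscule representations, or equivalently if all its weights are minuscule.

Gross and Garibaldi classify these embeddings for the three split groups $J=\SL_2$, $\SL_3$ and $\Spin_8$, assuming that the characteristic is not $2$ or $3$. They prove that a split adjoint group has a single class of minuscule embeddings of $\SL_2$, and they observe that the classes of minuscule embeddings $\SL_3\to G_2$ are parametrized by $k^\times/k^{\times3}$. We remove the restrictions on $J$ and on $k$.

\begin{itemize}
\item Over an algebraically closed field of any characteristic, a minuscule embedding is determined up to conjugacy by a map of root systems, its \emph{type}. The proper minuscule subgroups are the subsystem subgroups all of whose roots are long, the subgroups $C_{n_1}\times\dots\times C_{n_s}$ of $C_n$, and the subgroup $B_4$ of $F_4$. See Theorem \ref{geom}.
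\item For split $J$, arbitrary $G$ and arbitrary $k$, the Tits index of $G$ decides which types occur. Embeddings of the same type have $G(k)$-conjugate images, and their conjugacy classes are parametrized by an explicit quotient of $(k^\times)^{\operatorname{rank}J}$. See Theorem \ref{split}. This completes the classification in the setting of \cite{GG}.
\item For simple quasi-split $J$ and arbitrary $k$, existence is decided by the Tits indices of $G$ over $k$ and over one extension of degree $2$ or $3$. See Theorem \ref{qsplit}.
\item For arbitrary $J$ over a non-archimedean local field or a global field, a Galois-stable type occurs exactly when the Tits classes of $J$ and $G$ agree in a certain group $H^2(k,D)$ and the type occurs at the real places, which is a finite condition. When there are no real places we also determine the conjugacy classes. For simple $J$ the Hasse principle holds. See Theorems \ref{arith} and \ref{hasse}.
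\end{itemize}

Example \ref{counter} shows that both the quasi-split criterion and the Hasse principle fail without the hypothesis that $J$ is simple. For general $J$ over a general field we only reduce the problem to a minimal Levi subgroup of $J$ (Proposition \ref{extend}). What remains includes the isomorphism problem for anisotropic groups, since isomorphisms are minuscule.

There is a good deal of related work. Over $\mathbb C$, the list in Theorem \ref{geom} can be extracted from Dynkin \cite{Dy}. Vinberg \cite{Vi} studies the case $J=\SL_3$, and Cunha and Elduque \cite{CE} study subgroups $\SL_2^n$ given by orthogonal long roots. Subgroups generated by long root elements in arbitrary characteristic are treated by Liebeck and Seitz \cite{LS}, and maps of root systems are enumerated by Oshima \cite{Os}. For subgroups of maximal rank, Sercombe \cite{Sc} proves a conjugacy theorem and a reduction to the anisotropic case, which are the closest precedents for Theorem \ref{split}(b) and Proposition \ref{extend}. The trialitarian case of Theorem \ref{qsplit} is a counterpart of the theorem of Petersson and Racine \cite{PeR} that a cubic field reduces an Albert algebra exactly when it embeds in an isotope. The last two sections use Borovoi's idea of abelianizing the obstruction to a point on a homogeneous space \cite{Bv93}. The analogous local-global problem for maximal tori is studied by Prasad and Rapinchuk \cite{PR} and by Lee \cite{Lee}.

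\section{Generalities}

Let $k$ be any field, with separable closure $k_s$ and Galois group $\Gamma$. ``Simple'' means absolutely almost simple. Throughout, $G$ is a simple $k$-group of any isogeny type, with Lie algebra $\g$. It is convenient to replace a subgroup by its simply connected cover. So $J\ne1$ is semisimple and simply connected, and an \emph{embedding} is a homomorphism $f:J\to G$ with central kernel. Kernels, centers and centralizers are taken as group schemes, and cohomology is flat cohomology. A bar denotes the image in the adjoint group.

Let $S\subset J$ and $T\subset G$ be maximal $k$-tori, with root systems $R$ and $\Phi$, and let $W$ be the Weyl group of $\Phi$. Over $k_s$ we have root groups $U_\alpha$ with parametrizations $x_\alpha$. The nonzero weights of $S$ on $\Lie f(J)$ are the roots, each occurring once, and a root is never minuscule. Hence $f$ is minuscule if and only if
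\begin{equation}\label{wts}
\text{each $\beta\in R$ has multiplicity one in $\g$, and all other weights of $S$ on $\g$ are minuscule.}
\end{equation}

A \emph{subsystem} of $\Phi$ is a subset $\Psi$ stable under its own reflections. We write $\Psi^\perp$ for the set of roots orthogonal to $\Psi$, and we call $\Psi$ \emph{minuscule} if
\[
|\langle\alpha,\beta^\vee\rangle|\le1\quad\text{for all }\alpha\in\Phi\setminus\Psi,\ \beta\in\Psi .
\]
Such a subsystem is closed. Indeed, if $\beta,\gamma\in\Psi$ and $\beta+\gamma\in\Phi\setminus\Psi$, then $\langle\gamma,\beta^\vee\rangle<0$, which forces $\beta+\gamma\in\Psi$. So the $U_\beta$ with $\beta\in\Psi$ generate a semisimple subgroup $G_\Psi$ with root system $\Psi$. An isomorphism $\iota$ of $R$ onto a minuscule subsystem defines a homomorphism $\iota^\vee:S\to T$ over $k_s$, which sends $\beta^\vee$ to $\iota(\beta)^\vee$.

\begin{prop}\label{rigid}
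Work over $k_s$.
\begin{enumerate}
\item[(a)] Let $f$ be a minuscule embedding with $f(S)\subset T$. Then $f|_S=\iota^\vee$ for a unique isomorphism $\iota$ of $R$ onto a minuscule subsystem $\Psi$, and $f(U_\beta)=U_{\iota(\beta)}$ for all $\beta\in R$.
\item[(b)] For every such $\iota$, the minuscule embeddings extending $\iota^\vee$ form a principal homogeneous space under $\ov S(k_s)$, acting by $f\mapsto f\circ\Int(s)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\rho:X^*(T)\to X^*(S)$ be restriction along $f$. By \eqref{wts}, each $\beta\in R$ is the restriction of exactly one root $\iota(\beta)$, and no root restricts to $n\beta$ with $n\ge2$. The cocharacter $f\circ\beta^\vee$ contracts $f(U_\beta)$. So
\[
f(x_\beta(t))=\prod x_\alpha(p_\alpha(t)),
\]
where $\alpha$ runs in a fixed order over the roots with $\langle\rho(\alpha),\beta^\vee\rangle>0$ and the $p_\alpha$ are polynomials. Conjugation by $S$ shows that a nonzero $p_\alpha$ is a monomial $ct^n$ with $\rho(\alpha)=n\beta$. Therefore $f(x_\beta(t))=x_{\iota(\beta)}(c_\beta t)$, and $c_\beta\ne0$ because the kernel of $f$ is finite.

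Now $f\circ\beta^\vee$ takes values in the rank one group generated by $U_{\pm\iota(\beta)}$ and pairs to $2$ with $\iota(\beta)$, so it equals $\iota(\beta)^\vee$. It follows that $\rho\circ s_{\iota(\beta)}=s_\beta\circ\rho$, so that $\Psi=\Phi\cap\rho^{-1}(R)$ is a subsystem. The kernel of $\rho$ is orthogonal to $\Psi$, so $\rho:\Psi\to R$ is an isomorphism of root systems, with inverse $\iota$. The second half of \eqref{wts} says that $\Psi$ is minuscule. This proves (a).

Given $\iota$, the isogeny theorem \cite[\S9.6]{Sp} provides a central isogeny $J\to G_\Psi$ extending $\iota^\vee$, and it satisfies \eqref{wts}. By (a), every minuscule extension of $\iota^\vee$ is such an isogeny. It is determined by the constants $c_\beta$ for the simple roots $\beta$. Since the simple roots form a basis of $X^*(\ov S)$, we obtain (b).
\end{proof}

A \emph{type} $\tau$ is a $W$-orbit of isomorphisms $\iota$ from $R$ onto minuscule subsystems of $\Phi$. Two homomorphisms $S\to T$ are conjugate under $G$ exactly when they are conjugate under $W$. So $\tau$ determines, and is determined by, the $G(k_s)$-conjugacy class $\cC_\tau$ of $\iota^\vee:S\to G$. We say that $f$ has type $\tau$ if $f|_S\in\cC_\tau$. This does not depend on the tori chosen. By Proposition \ref{rigid}, the minuscule embeddings of type $\tau$ over $k_s$ form one orbit of $\ov J(k_s)\times\ov G(k_s)$.

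The Galois group acts on types by $\iota\mapsto\sigma\iota\sigma^{-1}$. Since $\iota\circ s_\beta=s_{\iota(\beta)}\circ\iota$, this action depends only on the actions of $\Gamma$ on the two Dynkin diagrams. We call $\tau$ \emph{stable} if it is fixed by $\Gamma$. We say that $\tau$ \emph{occurs} over $k$ if some minuscule embedding of type $\tau$ is defined over $k$; it is then stable. Embeddings lift uniquely to the simply connected cover of $G$, so the isogeny type of $G$ does not affect which types occur.

\begin{prop}\label{extend}
Let $J_0$ be a Levi subgroup of a parabolic $k$-subgroup of $J$. If a $k$-homomorphism $J_0\to G$ extends to a minuscule embedding of $J$ over $k_s$, then it does so over $k$. The extensions over $k$ form a principal homogeneous space under $(Z(J_0)/Z(J))(k)$.
\end{prop}

\begin{proof}
Take $S\subset J_0$. By Proposition \ref{rigid}(b), the extensions over $k_s$ form a principal homogeneous space under the subgroup of $\ov S$ killed by the roots of $J_0$, which is $Z(J_0)/Z(J)$. The simple roots outside $J_0$ give a basis of its character group that is permuted by $\Gamma$. So it is a quasi-trivial torus, and its $H^1$ vanishes by Hilbert's Theorem 90.
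\end{proof}

The centralizers, which are tabulated case by case in \cite{GG}, have a uniform description. Let $f$ be a minuscule embedding over $k$, with $f(S)\subset T$. Put $L=Z_G(f(S))$. This is a connected reductive group with root system $\Psi^\perp$, and we write $L'$ for its derived group. The roots in $\Psi$ extend to characters of $L$, so $\iota$ defines a surjection $\pi:L\to\ov S$.

\begin{prop}\label{cent}
We have $\Int(l)\circ f=f\circ\Int(\pi(l))$ for $l\in L$. The centralizer $H$ of $f(J)$ in $G$ is $\ker\pi$. The quotient $H/L'$ is of multiplicative type, with character group
\begin{equation}\label{Mdef}
M=\{x\in X^*(T): x\perp\Psi^\perp\}/\Z\Psi .
\end{equation}
\end{prop}

\begin{proof}
Let $\alpha\in\Psi^\perp$, $\beta\in\Psi$ and $i,j\ge1$. The vector $i\alpha+j\beta$ is not in $\Psi$ and pairs to $2j$ with $\beta^\vee$, so it is not a root. Hence $U_\alpha$ commutes with $U_\beta$, and $L'$ centralizes $f(J)$. The formula thus holds for $l\in L'$, and it clearly holds for $l\in T$. As $L=TL'$ is smooth, it is an identity of morphisms $L\times J\to G$. We have $H\subset L$, and the action on root groups shows that $f\circ\Int(s)=f$ only for $s=1$, over any $k$-algebra. So $H=\ker\pi$. Finally, the numerator of \eqref{Mdef} is $X^*(L/L')$.
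\end{proof}

\section{Geometric case: minuscule subsystems}

If $\Phi$ has only one root length, we regard all roots as long. In $C_n$ the symbol $C_1$ denotes a pair of opposite long roots.

\begin{theorem}\label{geom}
Over an algebraically closed field of any characteristic, the conjugacy classes of minuscule embeddings $J\to G$ correspond bijectively to the types. The minuscule subsystems of $\Phi$ are exactly:
\begin{enumerate}
\item[(i)] the subsystems consisting of long roots;
\item[(ii)] the subsystems $C_{n_1}\times\dots\times C_{n_s}$ of $C_n$ given by disjoint sets of coordinates;
\item[(iii)] the subsystems $B_4$ of $F_4$;
\item[(iv)] $\Phi$ itself.
\end{enumerate}
\end{theorem}

\begin{proof}
The first claim follows from Proposition \ref{rigid}, because $S\to\ov S$ is now surjective on points and $f\circ\Int(s)=\Int(f(s))\circ f$ for $s\in S$.

For roots $\alpha\ne\pm\beta$, we have $|\langle\alpha,\beta^\vee\rangle|\ge2$ exactly when $\alpha$ is long, $\beta$ is short, and they are not orthogonal. So $\Psi$ is minuscule if and only if, along with any short root, it contains all long roots not orthogonal to that root. The listed subsystems have this property. Conversely, let $\Psi$ be minuscule and contain a short root. We use the usual coordinates $e_i$.

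In $B_n$ we may assume $e_1\in\Psi$. Then all $\pm e_1\pm e_j$ lie in $\Psi$, and with $e_1$ they generate $B_n$. In $F_4$ the same argument gives $B_4\subset\Psi$. The Weyl group of $B_4$ is transitive on the other sixteen roots, so $\Psi$ is $B_4$ or $F_4$. In $G_2$, a short root and the four long roots not orthogonal to it generate $G_2$.

In $C_n$, if one of $e_i\pm e_j$ is in $\Psi$, then so are $2e_i$ and $2e_j$, and hence all of $\pm e_i\pm e_j$. The condition ``$i=j$ or $e_i-e_j\in\Psi$'' is an equivalence relation on $\{i:2e_i\in\Psi\}$, and its classes exhibit $\Psi$ as in (ii).
\end{proof}

Subsystems and the $W$-orbits of maps $\iota$ are enumerated in \cite[\S\S3, 10]{Os}. Table \ref{t1} records the outcome for simple $J$. It lists the proper irreducible minuscule subsystems up to $W$, each of which carries a single type unless a number is shown. In $B_n$ and $D_n$ we distinguish $A_3$ from $D_3$. There are two classes of $A_{n-1}$ in $D_n$ for $n$ even, two classes of $A_5$ in $E_7$, and two classes of $A_7$ in $E_8$. The last column gives the torsion subgroup of $\Z\Phi/\Z\Psi$ when it is nonzero; this subgroup is $\Z(\Phi\cap\Q\Psi)/\Z\Psi$.

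\begin{table}[hbt]
\small
\[
\begin{array}{clll}
\Phi&\Psi&\text{number of types}&\text{torsion}\\ \hline
A_n&A_m\ (m<n)&A_m\ (m\ge2):2&\\
B_n&A_m\ (m<n),\ D_m\ (3\le m\le n)&D_4:3&D_m:\Z/2\\
C_n&C_m\ (m<n)&&\\
D_n&A_m\ (m<n),\ D_m\ (3\le m<n)&D_4:3;\ \ A_{n-1}\ (n\text{ odd}):2&\\
G_2&A_1,\ A_2&&A_2:\Z/3\\
F_4&A_1,\ A_2,\ A_3,\ D_4,\ B_4&&A_3,B_4:\Z/2;\ \ D_4:(\Z/2)^2\\
E_6&A_1,\dots,A_5,\ D_4,\ D_5&A_4,A_5,D_5:2&\\
E_7&A_1,\dots,A_7,\ D_4,\ D_5,\ D_6,\ E_6&D_6:2&A_7:\Z/2\\
E_8&A_1,\dots,A_8,\ D_4,\dots,D_8,\ E_6,\ E_7&D_8:2&A_7\subset E_7,\ D_8:\Z/2;\ \ A_8:\Z/3
\end{array}
\]
\caption{The proper irreducible minuscule subsystems}\label{t1}
\end{table}

\section{Split case: existence and conjugacy}

Choose $T$ to contain a maximal split torus $T_d$ of $G$, and put
\[
\fa_G(k)=X_*(T_d)\otimes\Q\subset\Q\Phi^\vee .
\]
This subspace is well defined up to $W$ and can be read off the Tits index \cite{Ti}. It consists of the vectors that are killed by the uncircled simple roots and fixed by the Galois action on the Dynkin diagram. Define $\fa_J(k)$ in the same way. We say that a type \emph{fits} over an extension $F$ of $k$ if it has a representative $\iota$ with
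\[
\iota^\vee(\fa_J(F))\subset\fa_G(F).
\]
This is a finite condition on the Tits indices of $J$ and $G$ over $F$. For split $J$, it asks that the roots of $\iota(R)$ be orthogonal to the uncircled vertices and fixed by the action on the diagram.

\begin{lemma}\label{tori}
Let $J$ be arbitrary, and choose $S$ to contain a maximal split torus $S_d$ of $J$.
\begin{enumerate}
\item[(a)] Two $k$-homomorphisms from a split torus to $G$ that are conjugate under $G(k_s)$ are conjugate under $G(k)$.
\item[(b)] A type $\tau$ fits over $k$ if and only if the restriction to $S_d$ of some member of $\cC_\tau$ is defined over $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts are standard consequences of the conjugacy theorems in \cite[\S\S3, 4]{BT}. For (a), let $\varphi'=\Int(u)\circ\varphi$ with $u\in G(k_s)$. Choose a cocharacter $\lambda$ of the torus that is orthogonal to no nonzero weight on $\g$. The cocharacter $\varphi\lambda$ defines a parabolic $k$-subgroup $P(\varphi\lambda)$, with the centralizer of $\varphi$ as a Levi subgroup. After conjugating $\varphi'$ by $G(k)$, we may assume that $\varphi$ and $\varphi'$ give the same parabolic subgroup and the same Levi subgroup. Then $u$ normalizes both, so it lies in the Levi subgroup, and $\varphi'=\varphi$.

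For (b), every homomorphism $S_d\to T_d$ is defined over $k$. Conversely, a $k$-homomorphism $S_d\to G$ can be conjugated into $T_d$. If it is conjugate to $\iota^\vee|_{S_d}$, it then equals $w\circ\iota^\vee|_{S_d}$ for some $w\in W$.
\end{proof}

\begin{theorem}\label{split}
Let $k$ be any field, $G$ any simple $k$-group, and $J$ a split semisimple simply connected group of rank $r$. Let $\tau$ be a type.
\begin{enumerate}
\item[(a)] The type $\tau$ occurs over $k$ if and only if it fits over $k$.
\item[(b)] The images of any two minuscule $k$-embeddings of type $\tau$ are conjugate under $G(k)$.
\item[(c)] Let $f$ be such an embedding, with $S$ split and $f(S)\subset T_d$. Then $s\mapsto f\circ\Int(s)$ induces a bijection from the cokernel of
\[
\pi:Z_G(T_d)(k)\longrightarrow\ov S(k)=(k^\times)^r
\]
onto the set of $G(k)$-conjugacy classes of minuscule $k$-embeddings of type $\tau$.
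\item[(d)] If $G$ is split, then every type occurs. If the torsion subgroup of $X^*(T)/\Z\Psi$ is $\prod\Z/d_i$, the cokernel in (c) is $\prod k^\times/k^{\times d_i}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $S$ split. Part (a) follows from Lemma \ref{tori}(b) and Proposition \ref{extend} with $J_0=S$.

Let $f$ and $f'$ have type $\tau$. By Lemma \ref{tori}(a) we may conjugate $f'$ by $G(k)$ so that it agrees with $f$ on $S$. By Proposition \ref{extend}, $f'=f\circ\Int(s)$ with $s\in\ov S(k)$. This proves (b).

An element of $G(k)$ that conjugates $f\circ\Int(s)$ to $f\circ\Int(s')$ centralizes $f(S)$. By Proposition \ref{cent}, such an element exists if and only if $s's^{-1}\in\pi(L(k))$. The torus $T_d$ is maximal split in $L$. So $L(k)$ is generated by $Z_G(T_d)(k)$ and the $k$-points of the unipotent radicals of two opposite minimal parabolic subgroups \cite[\S6]{BT}. Since $\pi$ kills unipotent elements, (c) follows.

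If $G$ is split, then $\fa_G(k)=\Q\Phi^\vee$ and $Z_G(T_d)=T$. The map in (c) becomes the restriction from $\operatorname{Hom}(X^*(T),k^\times)$ to $\operatorname{Hom}(\Z\Psi,k^\times)$, and the elementary divisor theorem gives (d).
\end{proof}

For split adjoint $G$ and simple $J$, the integers $d_i$ are given by the last column of Table \ref{t1}. Thus the uniqueness theorem for $\SL_2$ and the count for $\SL_3\to G_2$ in \cite{GG} hold in every characteristic. For new examples, the classes of minuscule embeddings $\SL_9\to E_8$ are parametrized by $k^\times/k^{\times3}$, and those of $\Spin_{16}\to E_8$ by two copies of $k^\times/k^{\times2}$.

Uniqueness for $\SL_2$ can fail when $G$ is not split. Let $G$ be the adjoint unitary group of the sum of a hyperbolic plane and a nonzero anisotropic hermitian form $h$. The image of $\pi$ in (c) is the group of similarity factors of $h$. Over $\R$ there are therefore two classes of embeddings, with conjugate images.

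Let $\Lambda(G)$ be the subsystem of long roots whose coroots lie in $\fa_G(k)$.

\begin{cor}
Suppose that $G$ is not split. A split group $J$ has a minuscule embedding in $G$ if and only if $R$ is isomorphic to a subsystem of $\Lambda(G)$. All split minuscule subgroups of $G$ are $G(k)$-conjugate to subgroups of a single one, whose root system is $\Lambda(G)$.
\end{cor}

\begin{proof}
A subsystem as in (iii) or (iv) of Theorem \ref{geom} has full rank, so it fits only if $G$ is split. A subsystem as in (ii) contains a long root $2e_i$. But in a non-split index of type $C_n$, every coordinate appears in some uncircled simple root \cite[Table II]{Ti}, so no long root is orthogonal to all of them. Hence only subsystems of $\Lambda(G)$ fit. If $\Lambda(G)$ is nonempty, Theorem \ref{split}(a) gives a split minuscule subgroup with this root system. Its subsystem subgroups realize all types that fit, and Theorem \ref{split}(b) applies.
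\end{proof}

Table \ref{t2} gives $\Lambda(G)$, computed from \cite[Table II]{Ti} and in the notation used there. For every non-split index that is not listed, $\Lambda(G)$ is empty. In particular, if an exceptional group contains a split simple minuscule subgroup of a type other than $A_1$, $A_2$, $A_3$ and $D_4$, then the exceptional group is split.

\begin{table}[hbt]
\[
\begin{array}{cl}
\Lambda(G)&\text{Tits index of }G\\ \hline
A_1^r&{}^2A^{(1)}_{n,r},\quad {}^{1,2}D^{(2)}_{n,r}\\
D_r&B_{n,r},\quad {}^{1,2}D^{(1)}_{n,r}\qquad(2\le r<n)\\
A_1&{}^{3,6}D_{4,1}^9,\quad {}^2E_{6,1}^{35},\quad E_{7,1}^{66},\quad E_{8,1}^{133}\\
A_1^2&{}^2E_{6,2}^{16'},\quad E_{7,2}^{31},\quad E_{8,2}^{66}\\
A_1^3&E_{7,3}^{28}\\
A_2&{}^{3,6}D_{4,2}^2,\quad {}^1E_{6,2}^{16},\quad {}^2E_{6,2}^{16''},\quad E_{8,2}^{78}\\
D_4&{}^2E_{6,4}^2,\quad E_{7,4}^9,\quad E_{8,4}^{28}
\end{array}
\]
\caption{The largest split minuscule subgroup of a non-split group}\label{t2}
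\end{table}

\section{Quasi-split case: a criterion by Tits indices}

Now let $J$ be simple and quasi-split but not split, and let $S$ lie in a Borel $k$-subgroup. Let $K\subset k_s$ be the field of definition of a simple root that is not fixed by $\Gamma$, and put $d=[K:k]$. Either $d=2$ and $K$ splits $J$, or $d=3$ and $J$ has type ${}^3D_4$ or ${}^6D_4$.

\begin{theorem}\label{qsplit}
For such $J$, any simple $G$ and any field $k$, a stable type occurs over $k$ if and only if it fits over $k$ and over $K$.
\end{theorem}

\begin{proof}
Necessity follows from Lemma \ref{tori}(b). For sufficiency, by Proposition \ref{extend} it is enough to find a member of $\cC_\tau$ defined over $k$. We will identify a part of $\cC_\tau$ with an open subset of a rational variety.

Let $S_1\subset S_2$ be the maximal $k$-split and $K$-split subtori of $S$. Since $\tau$ fits over $k$, some member of $\cC_\tau$ restricts to a $k$-homomorphism $\varphi_1:S_1\to G$. Since $\tau$ fits over $K$, there is $\varphi\in\cC_\tau$ with $\varphi|_{S_2}$ defined over $K$. By Lemma \ref{tori}(a) over $K$, we may assume $\varphi|_{S_1}=\varphi_1$. Put
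\[
L_1=Z_G(\varphi_1(S_1)),\qquad L=Z_G(\varphi(S)),\qquad Y=\{\psi\in\cC_\tau:\psi|_{S_1}=\varphi_1\}.
\]
The set $Y$ is stable under $\Gamma$. The connected reductive $k$-group $L_1$ acts on it, and $Y=L_1(k_s)/L(k_s)$. If $k$ is finite, Lang's theorem gives a $\Gamma$-fixed point of $Y$. So assume that $k$ is infinite.

We claim that there is a cocharacter $\lambda$ of $S_2$, with conjugates $\lambda_1,\dots,\lambda_d$ under the $k$-embeddings $K\to k_s$, such that
\begin{equation}\label{one}
\text{each nonzero weight $\mu$ of $S$ on $\Lie(L_1)$ is negative on exactly one $\lambda_i$.}
\end{equation}
Here $S$ acts through $\varphi$. Such a weight is trivial on $S_1$, so $\sum_i\langle\mu,\lambda_i\rangle=0$ for every choice of $\lambda$. If $d=2$, then $S_2=S$, and any $\lambda$ orthogonal to none of these weights will do. If $d=3$, let the $\lambda_i$ be the coroots of the three end vertices of $D_4$. No root of the quasi-split group $J$ is trivial on $S_1$, so $\mu$ is minuscule by \eqref{wts}. The three numbers $\langle\mu,\lambda_i\rangle$ thus lie in $\{0,\pm1\}$. They are not all zero, because $\mu\ne0$ and $\mu$ kills the coroot of the central vertex. So they are $1,0,-1$ in some order, and the claim follows.

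Let $X_1$ be the $K$-variety of parabolic subgroups of $L_1$ conjugate to $P_{L_1}(\varphi\lambda)$. This parabolic subgroup is defined over $K$, so $X_1$ has a dense open subset isomorphic to an affine space over $K$. Hence the $k$-points of $X=\Res_{K/k}X_1$ are Zariski dense. Consider the map
\[
\theta:Y\to X(k_s),\qquad \psi\mapsto\bigl(P_{L_1}(\psi\lambda_1),\dots,P_{L_1}(\psi\lambda_d)\bigr).
\]
It is equivariant for $\Gamma$ and for $L_1(k_s)$. Write $P_i=P_{L_1}(\varphi\lambda_i)$. By \eqref{one}, the differential
\[
\Lie(L_1)\longrightarrow\bigoplus_i\Lie(L_1)/\Lie(P_i)
\]
of the orbit map at $\theta(\varphi)$ is surjective with kernel $\Lie(L)$. So the orbit map is smooth, and $\theta(Y)$ is the set of $k_s$-points of a nonempty open subset of $X_{k_s}$. Moreover the stabilizer $Q=\bigcap P_i$ is smooth with identity component $L$.

In fact $Q=L$. Each component of $Q$ contains an element $q$ that normalizes a fixed maximal torus of $L$. An element of $P_i$ that normalizes this torus centralizes $\varphi\lambda_i$. So $q$ lies in the centralizer in $L_1$ of the torus generated by the $\varphi\lambda_i$. That centralizer is connected and contained in $Q$, whence $q\in L$.

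Thus $\theta$ is injective. Its image contains a $k$-point of $X$, and the preimage of that point is fixed by $\Gamma$.
\end{proof}

For example, let $G$ have type $E_8$, where each of $A_1$, $A_2$, $A_3$, $D_4$ has a single type. The quasi-split $\SU_3$ attached to $K$ has a minuscule embedding in $G$ if and only if $\Lambda(G)\supset A_1$ and $\Lambda(G_K)\supset A_2$. The quasi-split trialitarian group attached to a cubic field $K$ has one if and only if $\Lambda(G)\supset A_2$ and $G$ has $K$-rank at least $4$.

The theorem does not extend to all simple $J$. Let $B$ be a central division algebra of degree $5$, and let $B'$ be the division algebra in the class of $B\otimes B$. The groups $\SL_1(B)$ and $\SL_1(B')$ have the same Tits index over every extension of $k$, but they are not isomorphic.

\section{General case: twisting and Tits classes}\label{twist}

In this section $J$ is any semisimple simply connected group, $G$ is simply connected, and $\tau$ is a stable type, represented by $\iota:R\to\Psi$.

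Let $\Sigma$ be the stabilizer of $\tau$ in $\Out(R)\times\Out(\Phi)$, the product of the groups of diagram automorphisms. The pointwise stabilizer of $\Psi$ in $W$ is $W(\Psi^\perp)$. So an element of $\Sigma$ is represented by an automorphism of $\Phi$ that preserves $\Psi$ and is unique up to $W(\Psi)\times W(\Psi^\perp)$. The latter group acts trivially on the group $M$ of \eqref{Mdef}. Hence $\Sigma$ acts on $M$, and so does $\Gamma$.

Let $D$ be the $k$-group of multiplicative type with character module $M$. It is unchanged by inner twisting of $J$ and $G$, and it equals $H/L'$ for every $k$-embedding of type $\tau$. The natural maps from $M$ to $X^*(T)/\Z\Phi$ and to $X^*(S)/\Z R$ give homomorphisms $Z(G)\to D$ and $Z(J)\to D$.

Write $J$ and $G$ as twists of quasi-split groups $J^*$ and $G^*$ by classes $a\in H^1(k,\ov{J^*})$ and $g\in H^1(k,\ov{G^*})$. We use $\delta$ for connecting maps. The \emph{Tits classes} \cite[\S31]{KMRT} are $t_J=\delta a\in H^2(k,Z(J))$ and $t_G=\delta g\in H^2(k,Z(G))$. Taking their images, we put
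\[
\eta(\tau)=t_G-t_J\in H^2(k,D).
\]

\begin{lemma}\label{base}
Every stable type occurs for the pair $J^*$, $G^*$.
\end{lemma}

\begin{proof}
Take $S$ and $T$ in Borel $k$-subgroups, and fix a base of $\Psi^\perp$. For $\sigma\in\Gamma$ there is a unique $w_\sigma\in W$ such that $w_\sigma\sigma\iota=\iota\sigma$ and $w_\sigma\sigma$ preserves this base. By uniqueness, $\sigma\mapsto w_\sigma$ is a cocycle. A theorem of Gille \cite{Gi} and Raghunathan \cite{Ra} says that in a quasi-split group every $W$-valued cocycle comes from a maximal torus. That is, there is $u\in G^*(k_s)$ such that each $u^{-1}\sigma(u)$ normalizes $T$ and represents $w_\sigma$. Then $\Int(u)\circ\iota^\vee$ is defined over $k$, and it extends to $J^*$ by Proposition \ref{extend}.
\end{proof}

Fix such an embedding $f:J^*\to G^*$, with $L$, $L'$ and $H$ as in Proposition \ref{cent}. The group $L'$ is simply connected because $G^*$ is. The group $\widetilde N=f(J^*)L$ is connected reductive, with root system $\Psi\sqcup\Psi^\perp$. Its center $Z=Z(L)\cap H$ contains $Z(G)$ and the image of $Z(J)$. Put $N=\widetilde N/Z(G)$. Since $L=Z(L)L'$, we have $H=ZL'$, and there are central extensions
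\begin{gather}
1\to Z(L')\to Z\to D\to1,\label{seq1}\\
1\to Z/Z(G)\to N\to\ov{J^*}\times\ov{L'}\to1.\label{seq2}
\end{gather}
For $x\in H^1(k,N)$, let $t(x)\in H^2(k,Z(G))$ be the obstruction to lifting $x$ to $\widetilde N$. It is also the Tits class of the twist of $G^*$ by $x$.

\begin{prop}\label{coh}
\begin{enumerate}
\item[(a)] The type $\tau$ occurs for $J$ and $G$ over $k$ if and only if $(a,g)$ is in the image of $H^1(k,N)\to H^1(k,\ov{J^*})\times H^1(k,\ov{G^*})$.
\item[(b)] If $x\in H^1(k,N)$ maps to $(a,b)\in H^1(k,\ov{J^*}\times\ov{L'})$, then $t(x)=\delta a+\delta b$ in $H^2(k,Z)$.
\item[(c)] If $\tau$ occurs over $k$, then $\eta(\tau)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
The group $\ov{J^*}(k_s)\times\ov{G^*}(k_s)$ acts transitively on the embeddings of type $\tau$ over $k_s$. Suppose that $\Int(u)\circ f=f\circ\Int(j)$. Over an algebraic closure we can lift $j$ to $J^*$, and then $f(j)^{-1}u$ centralizes $f(S)$. So $u\in N$, and $j$ is its image in $\ov{J^*}$. Conversely, every element of $N$ gives such a pair. Thus the stabilizer of $f$ is $N(k_s)$. The $k$-embeddings $J\to G$ of type $\tau$ are the fixed points of the twist of this homogeneous space by $(a,g)$, and (a) is \cite[I.5.4, Prop.~37]{Se}.

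Both sides of (b) equal the image of $(a,b)$ under the connecting map of
\[
1\to Z\to\widetilde N\to\ov{J^*}\times\ov{L'}\to1 .
\]
This follows from functoriality, applied to the identity of $\widetilde N$ and to the product map $J^*\times L'\to\widetilde N$. Part (c) follows from (a) and (b), because $\delta b$ vanishes in $H^2(k,D)$.
\end{proof}

\begin{rmk}\label{real}
Over a finite field all groups are quasi-split, so every stable type occurs by Lemma \ref{base}. Over $\R$, let $T_c$ be a maximal compact torus of $N$. Every class in $H^1(\R,N)$ is represented by an element of $T_c(\R)$ of order at most $2$ \cite{Bv88}. So the inner forms $(J,G)$ for which $\tau$ occurs are exactly the twists of $(J^*,G^*)$ by these finitely many elements.
\end{rmk}

\section{General case: local and global fields}

Let $k$ be a non-archimedean local field or a global field, of any characteristic. Let $V$ be its set of real places, which is empty in the local case. We use two known facts.

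\begin{enumerate}
\item[(F1)] Let $Q$ be semisimple and simply connected. Then $H^1(k,\ov Q)$ maps bijectively onto the set of families
\[
(y,(b_v))\in H^2(k,Z(Q))\times\prod_{v\in V}H^1(k_v,\ov Q)
\]
with $y_v=\delta b_v$ for all $v\in V$. If $V$ is empty, then $H^1(k,Q)=1$.
\item[(F2)] If $C$ is of multiplicative type, then $H^1(k,C)\to\prod_{v\in V}H^1(k_v,C)$ is surjective.
\end{enumerate}

The first rests on theorems of Kneser, Bruhat--Tits, Harder, Chernousov and Douai; see \cite[\S5]{Bv98} and, for all characteristics, \cite[\S5]{GA}. For the second, embed $C$ in a quasi-trivial torus, with quotient $C'$. Each map $C'(k_v)\to H^1(k_v,C)$ is surjective with open kernel, and $C'(k)$ is dense in $\prod_{v\in V}C'(k_v)$ by real approximation for tori.

We again allow $G$ to have any isogeny type. The group $D$ and the class $\eta(\tau)$ are those of the simply connected cover $\widetilde G$.

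\begin{theorem}\label{arith}
Let $J$ be any semisimple simply connected $k$-group, and let $\tau$ be a stable type.
\begin{enumerate}
\item[(a)] The type $\tau$ occurs over $k$ if and only if $\eta(\tau)=0$ and $\tau$ occurs over $k_v$ for all $v\in V$.
\item[(b)] Suppose that $V$ is empty and $\tau$ occurs. Then the $G(k)$-conjugacy classes of minuscule embeddings of type $\tau$ are in bijection with the cokernel of
\[
H^1\bigl(k,\ker(\widetilde G\to G)\bigr)\longrightarrow H^1(k,D).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) We may assume $G=\widetilde G$ and use the notation of \S\ref{twist}. Necessity follows from Proposition \ref{coh}(c). For sufficiency we construct a class in $H^1(k,N)$ that maps to $(a,g)$. For each $v\in V$ choose $\xi_v\in H^1(k_v,N)$ mapping to $(a_v,g_v)$, and let $b_v$ be its image in $H^1(k_v,\ov{L'})$.

Since $\eta(\tau)=0$, sequence \eqref{seq1} gives $y\in H^2(k,Z(L'))$ with image $t_G-t_J$ in $H^2(k,Z)$. By Proposition \ref{coh}(b), $y_v-\delta b_v$ vanishes in $H^2(k_v,Z)$, so it comes from $H^1(k_v,D)$. By (F2) for $D$, we may change $y$ by the image of a class in $H^1(k,D)$ so that $y_v=\delta b_v$ for all $v\in V$. By (F1) there is $b\in H^1(k,\ov{L'})$ with $\delta b=y$ and with localizations $b_v$.

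The class $\delta a+\delta b=t_G$ vanishes in $H^2(k,Z/Z(G))$. So by \eqref{seq2}, $(a,b)$ lifts to some $x\in H^1(k,N)$. The group $H^1(k,Z/Z(G))$ acts transitively on the lifts, and $t(c\cdot x)=t(x)+\delta c$. By Proposition \ref{coh}(b), $t(x)-t_G$ vanishes in $H^2(k,Z)$. We may therefore choose the lift so that $t(x)=t_G$ in $H^2(k,Z(G))$.

For $v\in V$, both $x_v$ and $\xi_v$ lift $(a_v,b_v)$. So $\xi_v=c_v\cdot x_v$ for some $c_v\in H^1(k_v,Z/Z(G))$. As $t(\xi_v)=t(x_v)$, the class $c_v$ comes from $H^1(k_v,Z)$. By (F2) for $Z$, we may change $x$ by a class in $H^1(k,Z)$ so that $x_v=\xi_v$ for all $v\in V$. This change does not affect $t(x)$ or $(a,b)$. Now the image of $x$ in $H^1(k,\ov{G^*})$ has the same Tits class and the same real localizations as $g$, so it equals $g$ by (F1). Proposition \ref{coh}(a) completes the proof of (a).

(b) Fix $f:J\to\widetilde G$ of type $\tau$, and form $H$, $L'$ and $Z$ for this $f$. By Theorem \ref{geom} and flat descent, the $k$-embeddings of type $\tau$ are the $k$-points of $\widetilde G/H$. Since $H^1(k,\widetilde G)=1$, their $\widetilde G(k)$-conjugacy classes correspond to the elements of $H^1(k,H)$. The class of $f'$ corresponds to the transporter from $f$ to $f'$.

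The map $H^1(k,H)\to H^1(k,D)$ is injective, because $H^1$ vanishes for every form of $L'$. To see that it is surjective, consider the central extension
\[
1\to Z(L')\to H\to\ov{L'}\times D\to1 .
\]
Since $H=L'Z$, its connecting map sends $(b,c)$ to $\delta b+\delta c$, where $\delta c$ is taken in \eqref{seq1}. By (F1), for each $c$ there is $b$ for which this sum is zero.

Finally, conjugating $f'$ by $u\in G(k)$ multiplies the transporter by the fiber of $\widetilde G\to G$ over $u$. This translates the class in $H^1(k,D)$ by the image of $\delta u\in H^1(k,\ker(\widetilde G\to G))$. Every element of the latter group has the form $\delta u$, again because $H^1(k,\widetilde G)=1$.
\end{proof}

\begin{theorem}\label{hasse}
Let $k$ be a global field and let $J$ be simple. A stable type that occurs over every completion of $k$ occurs over $k$.
\end{theorem}

\begin{proof}
Assume that $G$ is simply connected. Write $\ker^i$ for the group of everywhere locally trivial classes in $H^i$. By Proposition \ref{coh}(c), $\eta(\tau)\in\ker^2(k,D)$. This group is dual to $\ker^1(k,M)$ by Poitou--Tate duality; see \cite[I.4.20]{Mi}, and \cite[\S1.2]{Ro} for function fields. By Theorem \ref{arith}(a), it suffices to prove $\ker^1(k,M)=0$.

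Let $\Gamma_0\subset\Sigma_0$ be the images of $\Gamma$ and $\Sigma$ in $\Aut(M)$. By the Chebotarev density theorem, a class in $\ker^1(k,M)$ is inflated from a class $c\in H^1(\Gamma_0,M)$ that vanishes on all cyclic subgroups. We must show that $c$ vanishes on each non-cyclic Sylow subgroup $\Delta$ of $\Gamma_0$.

Each of $\Out(R)$ and $\Out(\Phi)$ is $1$, $\Z/2$ or $S_3$. If $\Psi=\Phi$, then $\Sigma\cong\Out(\Phi)$. If $\Psi\ne\Phi$, at most one of the two groups is $S_3$. So if $\Delta$ exists, then $\Psi\ne\Phi$, the system $\Phi$ is $A_n$, $D_n$ or $E_6$, and $\Delta$ is a Klein four-group and a Sylow subgroup of $\Sigma_0$. It therefore contains the central element $z=-1$ of $\Sigma_0$, which comes from $-1\in\Aut(\Phi)$. As $c$ vanishes on $\langle z\rangle$, its restriction to $\Delta$ is inflated from $H^1(\Delta/\langle z\rangle,M[2])$. We are done if $M[2]=0$.

The torsion subgroup of $M$ is $(X^*(T)\cap\Q\Psi)/\Z\Psi$. By Table \ref{t1}, it injects into $X^*(T)/\Z\Phi$ for the systems $\Phi$ in question, so for $E_6$ it has odd order. In $A_n$ and $D_n$, a weight with a zero coordinate has integer coordinates. So there is no torsion when $\Psi$ is a system $A_m$ that omits a coordinate. What remains is $\Psi=A_{n-1}$ or $D_m$ in $D_n$. In these cases the torsion has order at most $2$, and the rank $n-\operatorname{rank}\Psi-\operatorname{rank}\Psi^\perp$ of $M$ is at most $1$. Since $\Delta$ acts faithfully, we may assume $M\cong\Z\oplus\Z/2$.

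Choose $u\in\Delta\setminus\langle z\rangle$ acting as $-1$ on $M/M[2]$. The restriction of $c$ to $\Delta$ is represented by a homomorphism $\chi:\Delta/\langle z\rangle\to M[2]$. Since $c$ vanishes on $\langle u\rangle$, we have $\chi(u)=um-m$ for some $m\in M$. Reducing modulo $M[2]$ shows that $m\in M[2]$. Hence $\chi(u)=0$, and $\chi=0$.
\end{proof}

The following example is in the spirit of the examples for tori in \cite{PR}. It uses the biquadratic field of \cite[Exercise 5]{CF}.

\begin{eg}\label{counter}
\emph{There are a quasi-split semisimple $J$, a simple $G$ and a stable type over $\Q$ such that the type fits over every extension and occurs over every completion, but does not occur over $\Q$.}

Let $K=\Q(\sqrt{221})$ and $F=\Q(\sqrt{13})\times\Q(\sqrt{17})$. Let $h_0$ be the hermitian form $\langle1,-1,1\rangle$ over $K\otimes F$, and put $J=\Res_{F/\Q}\SU(h_0)$. The transfer $\Tr h_0$ is a hermitian form of rank $12$ over $K$. Let $\tau$ be the type of the natural embedding $J\to\SU(\Tr h_0)$, whose subsystem is $A_2^4\subset A_{11}$. Let $G$ be the inner form $\SU(h)$, where $h$ has rank $12$ and determinant $5\det(\Tr h_0)$.

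An embedding of type $\tau$ makes the space of $h$ into the natural representation of $J_K$. The commutant of that representation is $K\otimes F$, so its invariant nondegenerate hermitian forms are the $\Tr(ch_0)$ with $c\in F^\times$. Thus $\tau$ occurs exactly when $h\cong\Tr(ch_0)$ for some $c$, and the same holds over extensions of $\Q$. We have $\det\Tr(ch_0)=N_{F/\Q}(c)^3\det(\Tr h_0)$. Since $K$ is real, hermitian forms are classified by rank and determinant over $\Q$ and over its completions. So over these fields, $\tau$ occurs if and only if $5$ is a product of norms from the three quadratic algebras given by $13$, $17$ and $221$.

This holds over each $\Q_v$, because one of the three numbers is a square there. To see that it fails over $\Q$, consider the product of Hilbert symbols
\[
\varepsilon(x)=\prod_{v\,:\,13\in\Q_v^{\times2}}(17,x)_v .
\]
It is trivial on norms from $\Q(\sqrt{17})$ and from $K$. By reciprocity it equals the product over the remaining places, where $17$ is a square or $13$ times a square. So it is also trivial on norms from $\Q(\sqrt{13})$. But $\varepsilon(5)=(17,5)_{17}=-1$.

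Finally, let $k'$ be any extension of $\Q$. If $k'$ contains one of the three quadratic fields, then the same determinant computation shows that $\tau$ occurs over that quadratic field, so $\tau$ fits over $k'$. Otherwise $\fa_J(k')=\fa_J(\Q)$. A maximal split torus of $J$ then has four nonzero weights $\pm\epsilon_1,\pm\epsilon_2$ on the natural representation, each of multiplicity $2$. So $\tau$ fits as soon as $h$ has Witt index at least $4$. This holds already over $\Q$, where every hermitian form of rank $3$ over $K$ is isotropic.
\end{eg}

\end{document}
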